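# Large deviations for fully coupled piecewise deterministic Markov processes without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggionato, Gabrielli and Ribezzi Crivellari proved a large deviation principle (LDP) for an ODE fully coupled to a fast finite Markov chain. They assume that the rates are $C^1$ and that the chain is irreducible at every point. We remove irreducibility. The LDP holds for every real-analytic model, and for continuous rates whose reachability relation does not depend on the slow variable. For continuous rates that vanish below a threshold, it holds for all but countably many thresholds. In each case the rate function is the integrated Donsker–Varadhan functional on the support of the process, and is infinite elsewhere. Some hypothesis is necessary: we construct a $C^\infty$ model, with a uniformly ergodic fast chain, that satisfies no LDP.

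## 1. Setting and known results

Let $\Gamma$ be a set of $n$ states, and let $\mathcal P$ be the set of probability vectors on $\Gamma$, with the $\ell^1$ norm. A *rate matrix* is a nonnegative array $a=(a_{ij})_{i\ne j}$. Inequalities and the operation $(a-\eta)_+$ are entrywise, and $|a|$ is the maximum norm. The graph of $a$ has the edges $i\to j$ with $a_{ij}>0$. Its strongly connected components, including singletons, are the *classes* of $a$.

A *profile* is a measurable map $\rho:[0,T]\to\mathcal P$, modulo null sets. The space $\mathcal R$ of profiles is compact for the distance
$$\|\rho-\rho'\|=\sup_{t\le T}\Big|\int_0^t(\rho-\rho')\,ds\Big|,$$
which metrizes weak-* convergence. A *trajectory* is a right-continuous step function $\sigma:[0,T]\to\Gamma$ that starts from a fixed state $i_0$ and has finitely many jumps, all in $(0,T)$. We identify it with the profile $\delta_{\sigma(t)}$.

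We assume the following throughout.

**(S1)** The fields $F_i:\Omega\times[0,T]\to\mathbb R^d$, with $\Omega\subset\mathbb R^d$ open, are continuous and locally Lipschitz in $x$, uniformly in $t$. There is a compact $K\subset\Omega$ such that, for every $\rho\in\mathcal R$, the solution $x^\rho$ of
$$\dot x=\sum_i\rho_i(t)F_i(x,t),\qquad x(0)=x_0,$$
exists on $[0,T]$ and stays in $K$. (Linear growth on $\mathbb R^d$ suffices.)

**(S2)** The fast rates $r(x,t)$ and the slow rates $q(x,t)$ are rate matrices, continuous on $K\times[0,T]$.

Write $z^\rho(t)=(x^\rho(t),t)$. By Gronwall's lemma, $\rho\mapsto x^\rho$ is continuous into $C([0,T];\mathbb R^d)$, as in [FGR, Lemma A.1]. Hence, given $\rho$, a continuous function $f$ on $K\times[0,T]$ and $\eta>0$, there is $\delta>0$ such that
$$|f(z^{\rho'}(t))-f(z^\rho(s))|<\eta\quad\text{if }\|\rho'-\rho\|<\delta,\ |t-s|\le\delta.\tag{1}$$

The process $(X,\sigma)$ starts at $(x_0,i_0)$ and obeys $\dot X=F_{\sigma(t)}(X,t)$. The component $\sigma$ jumps with rates $R(X(t),t)$, where $R=\lambda r+q$ and $\lambda\to\infty$. Thus $X=x^\sigma$. A trajectory that visits $i_0=j_0,j_1,\dots,j_l$, with jump times $\tau_1<\dots<\tau_l$, has density
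$$\prod_{k=1}^lR_{j_{k-1}j_k}(z^\sigma(\tau_k))\ \exp\Big(-\int_0^T\sum_{j\neq\sigma(t)}R_{\sigma(t)j}(z^\sigma(t))\,dt\Big).\tag{2}$$
Let $Q^\lambda$ be the law of $\sigma$ on $\mathcal R$. All LDPs below have speed $\lambda$. An LDP for $Q^\lambda$ is equivalent to a joint LDP for $(X,\sigma)$, and gives one for $X$ by contraction. Put
$$L(p,a)=\sup_{u\in(0,\infty)^\Gamma}\sum_{i\ne j}p_ia_{ij}\Big(1-\frac{u_j}{u_i}\Big),\qquad J(\rho)=\int_0^TL\big(\rho(t),r(z^\rho(t))\big)\,dt.$$

**Known results.** Faggionato, Gabrielli and Ribezzi Crivellari [FGR, Theorem 2.3] prove the LDP with rate $J$ when $q=0$, $r$ is $C^1$, and $r(x,t)$ is irreducible for every $(x,t)$. Kifer [K] had treated the slow variable. For several fast classes joined by slow jumps, [FGR, Theorem 2.5] proves weak convergence but no LDP.

Later work enlarges the class of slow motions but keeps an irreducibility or ergodicity hypothesis.

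- Budhiraja, Dupuis and Ganguly [BDG] add small Brownian noise. Their rates are Lipschitz and bounded below on a fixed irreducible graph.
- Yasodharan and Sundaresan [YS] treat a mean-field slow variable. Their fast rates are continuous and bounded below on a fixed irreducible graph.
- The Hamilton–Jacobi approach [KS, DK] rests on a principal eigenvalue problem for the fast process, which [DK] solves under an irreducibility hypothesis.

Without irreducibility, the results I know concern a single chain with no feedback. For homogeneous chains see [Di, JW, Da]. On discrete spaces the rate is the Donsker–Varadhan functional on a set of admissible measures and is infinite elsewhere; our rate function has the same form. Dietz and Sethuraman [DS] treat inhomogeneous chains converging to a reducible one, and find anomalous behaviour when the convergence is irregular. I know of no general LDP for fully coupled systems with a reducible fast chain.

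## 2. New results

Write "$i\leadsto j$ at $z$" if $i=j$ or the graph of $(r+q)(z)$ contains a path from $i$ to $j$. A trajectory is *possible* if each of its jumps $i\to j$, at time $\tau$ say, has $(r+q)_{ij}(z^\sigma(\tau))>0$. Let $\mathcal S\subset\mathcal R$ be the closure of the set of possible trajectories. By (2), it is the support of $Q^\lambda$ for every $\lambda>0$. Define
$$I(\rho)=J(\rho)\ \text{ for }\rho\in\mathcal S,\qquad I(\rho)=\infty\ \text{ otherwise}.$$

We replace irreducibility by a unique continuation property.

**(U)** For all step profiles $\rho,\rho'$, all $t\in[0,T]$ and all $i,j$, the set
$$\{\theta\in[0,1]: i\leadsto j\text{ at }z^{(1-\theta)\rho+\theta\rho'}(t)\}$$
is empty or dense in $[0,1]$.

**Theorem 1.** *Under (U), $Q^\lambda$ satisfies the LDP with good rate function $I$. Condition (U) holds in each of the following cases.*

*(a) For each $t$, the relation $\leadsto$ at $(x,t)$ does not depend on $x\in K$. It may be reducible and may vary with $t$.*

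*(b) The $F_i$ extend to continuous maps on $\widetilde\Omega\times[0,T]$ that are holomorphic in $x$, where $\widetilde\Omega$ is a complex neighbourhood of $K$. For each $t$ and $i\neq j$, the function $(r+q)_{ij}(\cdot,t)$ has the same zeros in $K$ as some function that is real analytic near $K$.*

*In particular, every real-analytic model satisfies the LDP, with no ergodicity assumption.*

The next result needs neither (U) nor any regularity beyond (S1) and (S2).

**Theorem 2.** *Fix the fields, and let $(r^s,q^s)$ satisfy (S2) for $s$ in an open interval. Suppose that $s\mapsto r^s$ is continuous in the uniform norm, and that for $s<s'$ and $i\ne j$,*
$$\overline{\{(r^s+q^s)_{ij}>0\}}\subset\{(r^{s'}+q^{s'})_{ij}>0\}.$$
*Then, for all but countably many $s$, the LDP holds with the corresponding rate function $I_s$.*

For example, one may take $q=0$ and $r^s_{ij}=(g_{ij}+s)_+$ with arbitrary continuous functions $g_{ij}$.

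For analytic models, $\mathcal S$ has a finite description. Let $w=w_1\dots w_m$ be a nonempty word in $\Gamma$, and let $\Delta_m=\{0=t_0\le t_1\le\dots\le t_m\le T\}$. For $\mathbf t\in\Delta_m$, let $Z_w(\mathbf t)=(x(t_m),t_m)$, where $x$ starts at $x_0$ and follows $F_{w_k}$ on $[t_{k-1},t_k]$. Set
$$E(w)=\{(i,j): i\leadsto j\text{ at }Z_w(\mathbf t)\text{ for some }\mathbf t\in\Delta_m\},$$
$$E_k=E(w_1\dots w_k),\qquad C_k=\{j:(w_k,j)\in E_k\text{ and }(j,w_k)\in E_k\}.$$
Call $w$ *admissible* if $w_1=i_0$ and $(w_k,w_{k+1})\in E_k$ for $k<m$. Let $\mathcal S_w$ be the set of profiles $\rho$ for which there are times $0=t_0\le\dots\le t_m=T$ such that $\rho(t)$ is supported in $C_k$ for a.e. $t\in[t_{k-1},t_k]$ and each $k$.

**Theorem 3.** *Suppose that $F,r,q$ are real analytic near $K\times[0,T]$, or that $\leadsto$ is the same at all points. Then $\mathcal S$ is the union of the sets $\mathcal S_w$ over admissible words, and finitely many words suffice. In particular, if $r+q$ is irreducible at the single point $(x_0,0)$, then $\mathcal S=\mathcal R$ and the LDP holds with rate $J$.*

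Theorems 1(a) and 3 contain [FGR, Theorem 2.3]. They also give an LDP in the fast–slow regime of [FGR, Theorem 2.5] whenever $r+q$ is irreducible.

For a degenerate example, take a self-activating gene: $F_0=-x$, $F_1=1-x$, $r_{01}=x^2$, $r_{10}=1$, $q=0$ and $x_0=0$. The LDP holds, with $I=J$ if $i_0=1$, and with $\mathcal S=\{\delta_0\}$ if $i_0=0$.

Finally, analyticity cannot be weakened to smoothness. Nor can irreducibility in [FGR] be weakened to uniqueness of the invariant law.

**Theorem 4.** *There is an autonomous model on $\mathbb R^4$, with $q=0$, polynomial fields of degree at most two and bounded $C^\infty$ rates, that has the following properties.*

*(i) One state is reachable from all others through edges with constant positive rates. So the frozen chain has a unique invariant law and is exponentially ergodic, uniformly in $x$.*

*(ii) A coordinate $B$ of $X$ satisfies*
$$\limsup_{\lambda\to\infty}\frac1\lambda\log\mathbb P\big(B(T)\le-\tfrac12\big)>\liminf_{\lambda\to\infty}\frac1\lambda\log\mathbb P\big(B(T)<0\big).\tag{3}$$

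*Consequently none of $\sigma$, $X$ and $B(T)$ satisfies an LDP at speed $\lambda$, with any rate function.*

We do not treat the Brownian perturbations allowed in [BDG].

The difficulty in Theorem 1 is that a trajectory may have to follow a very particular route to reach the region where a rate is positive. Modifying it to lower its cost can destroy that route. We interpolate between a cheap profile and a possible trajectory, and use (U) to keep all the required jumps available arbitrarily close to the cheap end.

## 3. The local rate and the upper bound

We use the Donsker–Varadhan theorem [dH, Chapter IV]. For a finite irreducible chain with rates $a$ and any initial state, the normalized occupation measure on $[0,t]$ satisfies the LDP with speed $t$ and rate $L(\cdot,a)$.

**Lemma 5.** *The function $L$ is nonnegative, continuous, and convex in $p$. Let $D$ range over the classes of $a$, and let $p^D$ be $p$ conditioned on $D$ (any law on $D$ if $p(D)=0$). Then*
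$$L(p,a)=\sum_Dp(D)L(p^D,a),\qquad L(p^D,a)=L(p^D,a|_D)+\sum_{i\in D,\,j\notin D}p^D_ia_{ij}.\tag{4}$$

*Proof.* As a function of the numbers $p_ia_{ij}$, $L$ is finite, nonnegative, convex and lower semicontinuous on an orthant. A finite convex function on a polyhedron is upper semicontinuous [R, Theorem 10.2]. This gives continuity, as in [FGR, Lemma 4.1].

Next,
$$\inf_u\sum_{i\ne j}p_ia_{ij}\frac{u_j}{u_i}=\sum_D\inf_u\sum_{i\ne j\in D}p_ia_{ij}\frac{u_j}{u_i}.$$
The inequality $\ge$ follows by dropping terms. For $\le$, number the classes so that edges between classes increase the number. Multiply $u$ by $\varepsilon^l$ on the $l$-th class, and let $\varepsilon\to0$. Both identities in (4) follow. ∎

Let $c_0$ bound the row sums of $r+q$. Let $\omega$ be a modulus of continuity of $L$ in $a$ on $\mathcal P\times\{|a|\le c_0\}$.

**Proposition 6.** *Under (S1) and (S2), $I$ is a good rate function, and for every closed $\mathcal C\subset\mathcal R$,*
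$$\limsup_{\lambda\to\infty}\lambda^{-1}\log Q^\lambda(\mathcal C)\le-\inf_{\mathcal C}I.$$

*Proof.* This is the standard tilting argument, also used in [FGR]. For a step function $u:[0,T]\to(0,\infty)^\Gamma$, put
$$J_u(\rho)=\int_0^T\sum_{i\ne j}\rho_i(t)\,r_{ij}(z^\rho(t))\Big(1-\frac{u_j(t)}{u_i(t)}\Big)dt.$$
Each $J_u$ is continuous on $\mathcal R$.

We claim that $J=\sup_uJ_u$. Take a dense sequence $u^1=\mathbf 1,u^2,\dots$ in $(0,\infty)^\Gamma$. Restricting the supremum in $L$ to $u^1,\dots,u^l$ gives integrals that increase to $J(\rho)$. The maximizing index is a measurable function of $t$ with finitely many values, so it is a limit in measure of step functions with those values. This proves the claim. Hence $J$ and $I$ are lower semicontinuous on the compact space $\mathcal R$.

Replacing $R_{ij}$ by $R_{ij}u_j/u_i$ in (2) gives another probability density, so
$$\mathbb E\Big[\prod_k\frac{u_{j_k}(\tau_k)}{u_{j_{k-1}}(\tau_k)}\exp\int_0^T\sum_{j\ne\sigma(t)}R_{\sigma(t)j}\Big(1-\frac{u_j}{u_{\sigma(t)}}\Big)dt\Big]=1.$$
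The product telescopes on each interval where $u$ is constant, and the contribution of $q$ is bounded. Thus $\mathbb Ee^{\lambda J_u(\sigma)}\le c_u$, with $c_u$ independent of $\lambda$, and $Q^\lambda(J_u>c)\le c_ue^{-\lambda c}$.

If $c<\inf_{\mathcal C}I$, finitely many of the open sets $\{J_u>c\}$ cover the compact set $\mathcal C\cap\mathcal S$. Since $Q^\lambda(\mathcal S)=1$, the bound follows. ∎

## 4. A lower bound for arbitrary continuous rates

A profile $\rho$ is a *plan* if there are times $0=t_0<\dots<t_m=T$, laws $p_k\in\mathcal P$ and states $i_k$ such that $\rho=p_k$ on $[t_{k-1},t_k)$ and, for $k=1,\dots,m$:

- **(P1)** for every $t\in[t_{k-1},t_k]$, the law $p_k$ is supported in the class of $r(z^\rho(t))$ that contains $i_k$;
- **(P2)** $i_{k-1}\leadsto i_k$ at $z^\rho(t_{k-1})$.

Here $i_0$ is the initial state. Note that (P1) uses only the fast rates, whereas (P2) uses $r+q$.

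**Proposition 7.** *If $\rho$ is a plan and $O\ni\rho$ is open, then*
$$\liminf_{\lambda\to\infty}\lambda^{-1}\log Q^\lambda(O)\ge-J(\rho).$$
*In particular, every plan lies in $\mathcal S$.*

*Proof.* **Freezing the rates.** By compactness, for all small $\eta>0$, (P1) and (P2) remain true after deleting the edges of rate at most $\eta$ from the respective graphs. Fix such an $\eta$. Choose $\delta$ so that the $\delta$-ball about $\rho$ lies in $O$, and so that (1) holds with bound $\eta/2$ for $f=r$ and $f=r+q$. Subdivide the intervals, repeating $p_k$ and $i_k$, until $h_k=t_k-t_{k-1}\le\delta/8$ for all $k$.

Put $a^k=(r(z^\rho(t_{k-1}))-\eta)_+$. Let $D_k$ be the class of $a^k$ containing $i_k$; it supports $p_k$. Set $D_0=\{i_0\}$.

For each $i\in D_{k-1}$, fix a path $\gamma_{k,i}$ from $i$ to $i_k$ as follows. Go to $i_{k-1}$ along edges of $a^{k-1}$, continue to $i_k$ along the edges of rate above $\eta$ given by (P2), and erase loops. For any trajectory $\sigma$ in the $\delta$-ball and any $t\in[t_{k-1},t_k]$, (1) gives
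$$a^k\le r(z^\sigma(t))\le a^k+2\eta,\qquad (r+q)(z^\sigma(t))\ge\eta/2\ \text{ on the edges of }\gamma_{k,i}.\tag{5}$$

**The event.** Let $\beta=\min(\eta,\delta/(2T))$. For large $\lambda$, let $\mathcal E_\lambda$ be the set of trajectories that do the following for every $k$.

1. During $(t_{k-1},t_{k-1}+1/\lambda]$ they make exactly the jumps of $\gamma_{k,\sigma(t_{k-1})}$.
2. During $[t_{k-1}+1/\lambda,t_k]$ they stay in $D_k$, with normalized occupation measure within $\beta$ of $p_k$.

On $\mathcal E_\lambda$ we have $\|\sigma-\rho\|\le\beta T+2m/\lambda+\delta/4<\delta$ for large $\lambda$. So $\mathcal E_\lambda\subset O$, and (5) applies on $\mathcal E_\lambda$.

**Its probability.** Split the density (2) into factors over these time windows. In a window of the first kind, with $l<n$ jumps, the factor is at least $(\eta/2)^le^{-c_0}$. The jump times range over a set of volume $\lambda^{-l}/l!$. The contribution is therefore at least $c\lambda^{-n}$, where $c>0$ depends neither on $\lambda$ nor on the past.

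In a window of the second kind, (5) bounds the factor below by the path density of the homogeneous chain on $D_k$ with rates $\lambda a^k|_{D_k}$, started at $i_k$, multiplied by
$$\exp\Big(-\lambda h_k\Big[\sum_{i\in D_k,\,j\notin D_k}p_k(i)a^k_{ij}+(c_0+2n)\eta\Big]-c_0h_k\Big).$$
This chain is irreducible. By the Donsker–Varadhan theorem, it meets the occupation constraint with probability at least $\exp(-\lambda h_kL(p_k,a^k|_{D_k})-o(\lambda))$.

Integrating window by window and using (4) and (5), we obtain
$$\begin{aligned}\liminf_{\lambda\to\infty}\frac1\lambda\log Q^\lambda(O)&\ge-\sum_kh_kL(p_k,a^k)-T(c_0+2n)\eta\\&\ge-J(\rho)-T\omega(2\eta)-T(c_0+2n)\eta.\end{aligned}$$
Let $\eta\to0$. ∎

## 5. Proofs of Theorems 1 and 2

If trajectories converge to $\rho$, their costs usually do not converge to $J(\rho)$. The next lemma recovers the cost by replacing the current state with a law on its local fast class.

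**Lemma 8.** *Let trajectories $\sigma^\nu$ converge to $\rho$, and let $\varepsilon>0$. There are a member $\sigma$ of the sequence, a step profile $\pi$, and a partition $(t_k)$ on whose intervals both are constant, such that:*

*(i) $\|\sigma-\rho\|<\varepsilon$, $\|\pi-\rho\|<\varepsilon$, and $J(\pi)<J(\rho)+\varepsilon$;*

*(ii) for every $\theta\in[0,1]$, the profile $\pi_\theta=(1-\theta)\pi+\theta\sigma$ satisfies (P1) with $i_k=\sigma(t_{k-1})$.*

*Proof.* Choose $\eta$ with $2T\omega(2\eta)<\varepsilon$, and then $\delta<\varepsilon$ as in (1) for $f=r$. Divide $[0,T]$ into blocks $\Lambda$ of length at most $\delta/4$. For a block with left endpoint $s$, set
$$a^\Lambda=(r(z^\rho(s))-\eta)_+,\qquad p_\Lambda=\frac1{|\Lambda|}\int_\Lambda\rho\,dt.$$
Then
$$a^\Lambda\le r(z^{\rho'}(t))\le a^\Lambda+2\eta\quad\text{for }t\in\overline\Lambda,\ \|\rho'-\rho\|<\delta.\tag{6}$$

For $t\in\Lambda$, define $\pi^\nu(t)=p_\Lambda^D$, where $D$ is the class of $a^\Lambda$ containing $\sigma^\nu(t)$. The time that $\sigma^\nu$ spends in $D$ during $\Lambda$ converges to $|\Lambda|p_\Lambda(D)$. Therefore $\int_\Lambda\pi^\nu\to\int_\Lambda\rho$, and so $\limsup\|\pi^\nu-\rho\|\le\delta/2$. By (4) and Jensen's inequality,
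$$\int_\Lambda L(\pi^\nu,a^\Lambda)\,dt\longrightarrow|\Lambda|\sum_Dp_\Lambda(D)L(p_\Lambda^D,a^\Lambda)=|\Lambda|L(p_\Lambda,a^\Lambda)\le\int_\Lambda L(\rho,a^\Lambda)\,dt.$$
With (6), this gives $\limsup J(\pi^\nu)\le J(\rho)+2T\omega(2\eta)$.

Take $\sigma=\sigma^\nu$ and $\pi=\pi^\nu$, with $\nu$ so large that (i) holds and both lie in the $\delta$-ball about $\rho$. Let $(t_k)$ consist of the block endpoints and the jump times of $\sigma$.

The ball is convex, so (6) holds for every $\rho'=\pi_\theta$. On an interval $[t_{k-1},t_k)\subset\Lambda$, the value of $\pi_\theta$ is supported in the class of $a^\Lambda$ containing $i_k$. By (6), this class lies within one class of $r(z^{\pi_\theta}(t))$ for every $t\in\overline\Lambda$. This proves (ii). ∎

**Proof of Theorem 1.** Proposition 6 gives the upper bound. Let $O$ be open and $\rho\in O\cap\mathcal S$. Apply Lemma 8 to possible trajectories converging to $\rho$, with $\varepsilon$ so small that the $\varepsilon$-ball about $\rho$ lies in $O$. For each $k$, let
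$$\Theta_k=\{\theta\in[0,1]: i_{k-1}\leadsto i_k\text{ at }z^{\pi_\theta}(t_{k-1})\}.$$
This set is open in $[0,1]$ by continuity. It contains $1$, because $\pi_1=\sigma$ is possible. By (U), it is dense.

The finite intersection $\bigcap_k\Theta_k$ therefore contains arbitrarily small $\theta$. For such $\theta$, the profile $\pi_\theta$ is a plan in $O$. Since $L$ is continuous, $J(\pi_\theta)\to J(\pi)<J(\rho)+\varepsilon$ as $\theta\to0$. Proposition 7 gives
$$\liminf\lambda^{-1}\log Q^\lambda(O)\ge-J(\rho)-\varepsilon.$$
Letting $\varepsilon\to0$ proves the lower bound.

It remains to verify (U). In case (a), the set in (U) is empty or is all of $[0,1]$.

In case (b), the field $\sum_i((1-\theta)\rho_i+\theta\rho_i')(t)F_i(x,t)$ is holomorphic in $(x,\theta)$ and piecewise continuous in $t$. Its solution stays in $K$ for $\theta\in[0,1]$. By holomorphic dependence of ODEs on parameters, the solution at time $t$ is analytic in $\theta$ near $[0,1]$. Each edge rate at time $t$ thus vanishes either for all $\theta\in[0,1]$ or for finitely many. A path from $i$ to $j$ that is present for one $\theta$ is therefore present for all but finitely many. ∎

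**Proof of Theorem 2.** Subscripts $s$ refer to the model with rates $(r^s,q^s)$. For open $O$, put
$$u_O(s)=\inf_OI_s,\qquad l_O(s)=\inf\{J_s(\rho):\rho\in O\text{ is a plan for the parameter }s\}.$$
We claim that
$$l_O(s')\le u_O(s)+\sup_{\mathcal R}|J_{s'}-J_s|\qquad\text{for }s<s'.\tag{7}$$

By compactness, there is $\gamma>0$ such that each $(r^{s'}+q^{s'})_{ij}$ is positive within distance $\gamma$ of the set $\{(r^s+q^s)_{ij}>0\}$. Let $\rho\in O\cap\mathcal S_s$. Apply Lemma 8, with fast rates $r^{s'}$, to $s$-possible trajectories converging to $\rho$. If $\varepsilon$ is small, then $\pi\in O$ and $\sup_t|x^\pi(t)-x^\sigma(t)|<\gamma$. Each jump of $\sigma$ then has positive $s'$-rate along $x^\pi$. So $\pi$ is a plan for $s'$, and $l_O(s')\le J_{s'}(\rho)+\varepsilon$. This proves (7).

The last term of (7) tends to zero as $s'\downarrow s$. Suppose that $u_O(s)<c<l_O(s)$ with $c$ rational. Then $l_O(s)>c$, while $l_O<c$ on some interval $(s,s+\varepsilon_s)$. For fixed $O$ and $c$ these intervals are disjoint, so there are only countably many such $s$.

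Hence, outside a countable set of $s$, we have $l_O(s)\le u_O(s)$ for every $O$ in a countable base of $\mathcal R$. For these $s$, Proposition 7 gives the lower bound on basic open sets, and so on all open sets. Proposition 6 gives the upper bound. ∎

## 6. Proof of Theorem 3

We use two facts.

**(F1)** The relation $\leadsto$ at $Z_w(\mathbf t)$ equals $E(w)$ for all $\mathbf t$ in an open dense subset of $\Delta_m$. In particular, $E(w)$ is reflexive and transitive.

This is trivial if $\leadsto$ is constant. In the analytic case, each $(r+q)_{ij}\circ Z_w$ is continuous on $\Delta_m$ and analytic in its connected interior. It is therefore identically zero or positive on an open dense set. Intersecting these finitely many dense sets proves (F1).

**(F2)** If $v$ is a subsequence of $w$, then $E(v)\subset E(w)$. To see this, give the extra letters duration zero.

**Each $\mathcal S_w$ lies in $\mathcal S$.** Let $w$ be admissible and $\rho\in\mathcal S_w$. Then $\rho$ is a limit of $\Gamma$-valued step functions which, on $[t_{k-1},t_k]$, use first $w_k$ and then letters of $C_k$, with zero durations allowed. The word $v$ of such a function is admissible, by (F2) and transitivity.

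Apply (F1) to each prefix of $v$. After an arbitrarily small perturbation, the switching times are distinct, lie in $(0,T)$, and satisfy $v_k\leadsto v_{k+1}$ at the $k$-th switch. The perturbed function is a plan with $p_k=\delta_{v_k}$ and $i_k=v_k$. It lies in $\mathcal S$ by Proposition 7, and so $\rho\in\mathcal S$.

**Finitely many words suffice.** Higman's lemma [H] says that any set of words over a finite alphabet has finitely many minimal elements for the subsequence order. Apply it to the sets $\{w:(i,j)\in E(w)\}$. We obtain $\ell$ such that, whenever $(i,j)\in E(w)$, some subsequence $u$ of $w$ of length at most $\ell$ has $(i,j)\in E(u)$.

Let $w$ be admissible, of length $m$. Mark some of its positions as follows.

- For each $(i,j)\in E_m$, take the first $k$ with $(i,j)\in E_k$. Mark at most $\ell$ positions among the first $k$ that spell a word $u$ with $(i,j)\in E(u)$.
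- Mark position $1$, and each $k$ with $C_k\ne C_{k-1}$.

The increasing sequence $E_k$ takes at most $n^2$ values. While it is constant, admissibility prevents $w_k$ from returning to an equivalence class it has left. So at most $n^2\ell+n^3$ positions are marked.

Let $v$ be the marked subsequence. By construction and (F2), the marked letters among the first $k$ form a word whose relation is exactly $E_k$. Thus $E_k$ and $C_k$ change only at marked positions. By transitivity, $v$ is admissible. Its sets are the $C_k$ with $k$ marked, so $\mathcal S_w\subset\mathcal S_v$.

**Conclusion.** Each $\mathcal S_v$ is closed, by compactness of the set of switching times. Hence the union of all the $\mathcal S_w$ is closed. It contains every possible trajectory, because the word of such a trajectory is admissible. So it equals $\mathcal S$.

If $r+q$ is irreducible at $(x_0,0)$, the one-letter word $i_0$ has $C_1=\Gamma$. Then $\mathcal S=\mathcal R$, and Theorem 1 gives the LDP with rate $J$. ∎

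## 7. Proof of Theorem 4

The idea is that a one-way cycle can trace circles of radius of order $1/\lambda$ cheaply, whereas tracing circles of a fixed radius quickly is expensive as $\lambda\to\infty$. A related frequency effect is known for growth rates of periodic linear systems [MSS].

**The model.** Let $N>10\cdot2^{14}$ be a multiple of $3$, large enough for Step 2 below. Take $\Gamma=\mathbb Z_N\cup\{\dagger\}$, $T=3$, $i_0=0$ and $x_0=0$. Write $x=(y,A,B)\in\mathbb C\times\mathbb R\times\mathbb R$ and $e_k=e^{2\pi\mathrm ik/N}$. Set
$$F_k=\big(e_k,\ \operatorname{Im}(\bar ye_k),\ |y|^2\big)\quad(k\in\mathbb Z_N),\qquad F_\dagger=(0,0,-1),$$
$$r_{k,k+1}=1,\qquad r_{k\dagger}=g(A,B),\qquad r_{\dagger0}=1/N.$$
All other rates vanish. Since $|y|\le3$, (S1) holds. Property (i) holds for any bounded $g$.

Fix a smooth $\phi:\mathbb R^2\to[0,1]$ that equals $1$ on $[\frac1{10},4]\times[0,8]$ and is supported in $[\frac1{16},5]\times[-1,16]$. Put
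$$\phi_M(A,B)=\phi(MA,M^2B),\qquad g=\sum_{\nu\ge1}e^{-\sqrt{M_\nu}}\phi_{M_\nu}.$$
The integers $4=M_1<M_2<\cdots$ are chosen in Step 1. For any such choice the series and all its derivatives converge uniformly, so $g$ is bounded and $C^\infty$.

The *reference process* is the model without the state $\dagger$. Denote its law by $Q_0^\lambda$ and its functional by $J_0$. The full process can be built by following the reference process until the time $\zeta$ at which $\lambda\int_0^tg(A,B)\,ds$ exceeds an independent unit exponential variable, and then jumping to $\dagger$.

**Step 1: a sequence along which reaching $\dagger$ is expensive.** Let $a$ be the rate matrix of the cycle, and let $p$ be a positive law on $\mathbb Z_N$. Put $G=(\prod_kp_k)^{1/N}$ and $b=\sum_k\sqrt{p_k/N}$. Choosing $u_{k+1}/u_k=G/p_k$ and using the arithmetic–geometric mean inequality gives
$$L(p,a)\ge1-NG\ge1-b^2.$$
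By Cauchy–Schwarz,
$$\Big|\sum_kp_ke_k\Big|\le\sum_k\Big|p_k-\frac1N\Big|\le\sqrt{(2-2b)(2+2b)}\le2\sqrt{L(p,a)}.$$
This extends to all $p$ by continuity. For any profile on the cycle, $A(t)=\int_0^t\operatorname{Im}(\bar y\dot y)\,ds$ and $B(t)=\int_0^t|y|^2ds$. Therefore
$$A(t)^2\le B(t)\int_0^t|\dot y|^2ds\le4B(t)J_0(\rho).$$
On the support of any $\phi_M$ we have $A\ge1/(16M)$ and $B\le16/M^2$. A profile that reaches this support thus has $J_0\ge2^{-14}$.

Suppose $M_1,\dots,M_\nu$ have been chosen. Let $\mathcal K_\nu$ be the closed set of cycle profiles for which $(A,B)$ meets $\bigcup_{l\le\nu}\operatorname{supp}\phi_{M_l}$ during $[0,3]$. By Proposition 6, there is $\lambda_\nu\ge\nu$ with
$$Q_0^{\lambda_\nu}(\mathcal K_\nu)\le\exp(-2^{-15}\lambda_\nu).$$
Choose $M_{\nu+1}>M_\nu$ so that
$$3\lambda_\nu\sum_{M\ge M_{\nu+1}}e^{-\sqrt M}\le e^{-\lambda_\nu}.\tag{8}$$
This defines $g$.

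Off $\mathcal K_\nu$, the reference process has $\lambda_\nu\int_0^3g\,dt\le e^{-\lambda_\nu}$. So at $\lambda=\lambda_\nu$ we have $\mathbb P(\zeta\le3)\le2\exp(-2^{-15}\lambda_\nu)$. Since $B(3)<0$ forces $\zeta\le3$,
$$\liminf_{\lambda\to\infty}\lambda^{-1}\log\mathbb P(B(3)<0)\le-2^{-15}.\tag{9}$$

**Step 2: one lap.** In a lap $0\to1\to\dots\to N-1\to0$ of the reference process, the holding times are $\xi_k/\lambda$, where $\xi_0,\dots,\xi_{N-1}$ are independent unit exponentials. Define
$$\Sigma=\sum_k\xi_k,\qquad V=\sum_k\xi_ke_k,\qquad\alpha=\sum_{k<l}\xi_k\xi_l\sin\frac{2\pi(l-k)}N.$$
A lap that starts at $y=Y/\lambda$ lasts $\Sigma/\lambda$ and ends at $y=(Y+V)/\lambda$. It increases $A$ by $(\operatorname{Im}(\bar YV)+\alpha)/\lambda^2$.

We have $\mathbb E\Sigma=\operatorname{Var}\Sigma=\mathbb E|V|^2=N$. Also $\operatorname{Var}\alpha=O(N^3)$, because terms with disjoint indices are independent, and
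$$\frac{\mathbb E\alpha}{N^2}\longrightarrow\int_0^1(1-s)\sin(2\pi s)\,ds=\frac1{2\pi}>\frac17.$$
Call $\xi$ *good* if $\xi$ and its cyclic shifts by $N/3$ and $2N/3$ all satisfy
$$\Sigma\le3N/2,\qquad|V|\le N/10,\qquad\alpha\ge N^2/7.$$
By Chebyshev's inequality, $\mathbb P(\xi\text{ is good})\ge1/2$ for large $N$. This is our last requirement on $N$, and it does not involve $g$.

Suppose $|Y|\le N/10$. The three shifts preserve goodness and the law of $\xi$, and they multiply $V$ by the three cube roots of unity. One of the resulting vectors $V'$ satisfies $\operatorname{Re}(\bar YV')\le-|Y||V|/2$, and then
$$|Y+V'|^2\le|Y|^2+|V|^2-|Y||V|\le\max(|Y|,|V|)^2.$$
Hence, with probability at least $1/6$, the lap is good and ends with $|Y+V|\le N/10$. Call such a lap *successful*. During a successful lap $|y|\le2N/\lambda$, and $A$ increases by at least
$$\Big(\frac17-\frac1{100}\Big)\frac{N^2}{\lambda^2}\ge\frac{N^2}{8\lambda^2}.$$

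**Step 3: a sequence along which reaching $\dagger$ is cheap.** Take $M=M_\nu$ and $\lambda=NM$. With probability at least $6^{-M}$, the first $M$ laps of the reference process are successful. On this event they end at a time $\tau\le3/2$ with $A(\tau)\ge1/(8M)$. On $[0,\tau+1/\lambda]\subset[0,2]$ we then have
$$|y|\le2/M,\qquad|A|\le4/M,\qquad0\le B\le8/M^2.$$
On $[\tau,\tau+1/\lambda]$ we also have $A\ge\frac1{8M}-\frac2{M\lambda}\ge\frac1{10M}$. So $\phi_M(A,B)=1$ on this interval, and
$$\lambda\int_0^{\tau+1/\lambda}g(A,B)\,dt\ge e^{-\sqrt M}.\tag{10}$$

Conditionally on the reference path, $\zeta\le\tau+1/\lambda$ therefore has probability at least $\frac12e^{-\sqrt M}$. The process then stays in $\dagger$ until time $3$ with probability at least $e^{-3\lambda/N}=e^{-3M}$. If it does, $B(3)\le8/M^2-1\le-\frac12$. Hence
$$\limsup_{\lambda\to\infty}\frac1\lambda\log\mathbb P\big(B(3)\le-\tfrac12\big)\ge-\frac{3+\log6}N\ge-\frac5N>-2^{-15}.$$
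Together with (9), this proves (3).

Finally, for a closed set $\mathcal C$ contained in an open set $O$, an LDP with any rate function $\widetilde I$ would give
$$\limsup\lambda^{-1}\log\mathbb P(\mathcal C)\le-\inf_{\mathcal C}\widetilde I\le-\inf_O\widetilde I\le\liminf\lambda^{-1}\log\mathbb P(O).$$
Since $B(T)$ is a continuous function of $X$ and of $\sigma$, (3) rules out all three LDPs. ∎

**Remarks.**

1. The exceptional set in Theorem 2 can be nonempty: replace $g$ by $(g+s)_+$ and take $s=0$.
2. Analyticity of the fields is also needed in Theorem 1(b). Add a coordinate $w$ with $\dot w=g(A,B)$ and $w(0)=0$, and put $r_{k\dagger}=w$. The rates are now affine and the fields are $C^\infty$. The proof goes through with $9\lambda_\nu$ in place of $3\lambda_\nu$ in (8), and with $\lambda\int_0^{\tau+1/\lambda}w\,dt\ge e^{-\sqrt M}/(2\lambda)$ in place of (10).

## References

[BDG] A. Budhiraja, P. Dupuis, A. Ganguly, Large deviations for small noise diffusions in a fast Markovian environment, *Electron. J. Probab.* 23 (2018); arXiv:1705.02948.

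[Da] L. Daures, Large deviations for possibly reducible Markov chains on discrete state spaces, arXiv:2507.11166; Large deviations for non-irreducible Markov chains on Euclidean spaces, arXiv:2604.21663.

[DK] S. Della Corte, R. C. Kraaij, Large deviations for Markov processes with switching and homogenisation via Hamilton–Jacobi–Bellman equations, arXiv:2212.02282.

[DS] Z. Dietz, S. Sethuraman, Large deviations for a class of nonhomogeneous Markov chains, *Ann. Appl. Probab.* 15 (2005), 421–486.

[Di] I. H. Dinwoodie, Identifying a large deviation rate function, *Ann. Probab.* 21 (1993).

[FGR] A. Faggionato, D. Gabrielli, M. Ribezzi Crivellari, Averaging and large deviation principles for fully-coupled piecewise deterministic Markov processes and applications to molecular motors, arXiv:0808.1910.

[H] G. Higman, Ordering by divisibility in abstract algebras, *Proc. London Math. Soc.* (3) 2 (1952), 326–336.

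[dH] F. den Hollander, *Large Deviations*, Fields Institute Monographs 14, AMS, 2000.

[JW] Y. Jiang, L. Wu, Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures, *Acta Math. Sin. (Engl. Ser.)* 21 (2005).

[K] Y. Kifer, Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging, *Mem. Amer. Math. Soc.* 201 (2009); arXiv:0710.2405.

[KS] R. C. Kraaij, M. C. Schlottke, A large deviation principle for Markovian slow-fast systems, arXiv:2011.05686.

[MSS] P. Monmarché, S. J. Schreiber, É. Strickler, Impacts of tempo and mode of environmental fluctuations on population growth, preprint, 2024.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[YS] S. Yasodharan, R. Sundaresan, Large deviations of mean-field interacting particle systems in a fast varying environment, arXiv:2008.06855.
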